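\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareRobustCommand{\qbinom}{\genfrac{\lbrack}{\rbrack}{0pt}{}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Quantum integer-valued polynomials as sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Harman and Hopkins' classification of the homomorphisms from the ring of quantum integer-valued polynomials to a field. Once $q$ is specialized, the ring becomes an algebra of sequences, and at a root of unity of order $d$, sorting the terms of a sequence by their index modulo $d$ splits this algebra into $d$ copies of the classical one. The same splitting, with $d=p$, settles the classical case in characteristic $p$.
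\end{abstract}

\section*{Introduction}

We write $\N$ for the nonnegative integers, $[a,b]$ for an interval of integers, and $\Z_p$ for the $p$-adic integers, where $p$ is a prime. The letters $q$, $x$ and $T$ stand for indeterminates, and $\kk$ is an arbitrary field. Rings are commutative and homomorphisms preserve $1$. A \emph{character} of a $\kk$-algebra is a $\kk$-algebra homomorphism from it to $\kk$. For $n\in\Z$ we put $[n]_q:=(q^n-1)/(q-1)$, so that $[n+1]_q=q[n]_q+1$.

Brizolis~\cite{Bri76} showed that the maximal ideals above $p$ in the ring of integer-valued polynomials are indexed by $\Z_p$; see~\cite{CC97} for the surrounding theory and~\cite{Har15} for an application to symmetric groups. Harman and Hopkins~\cite{HH17} studied the $q$-analogs
\begin{align*}
\R_q^+&:=\{P\in\Q(q)[x]\colon P([n]_q)\in\Z[q]\text{ for all }n\in\N\},\\
\R_q&:=\{P\in\Q(q)[x]\colon P([n]_q)\in\Z[q,q^{-1}]\text{ for all }n\in\Z\}.
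\end{align*}
Their main theorem~\cite[Theorem~8.1]{HH17} lists all homomorphisms from these rings to $\kk$. The hard case is the one in which $q$ goes to a root of unity. To treat it they compute the structure constants of $\R_q^+$ by a counting argument, combine these with the $q$-Lucas theorem to build a quantum Frobenius map, and localize at a cyclotomic polynomial to reduce to $q=1$. The case $q=1$ has a separate proof, based on Lucas' theorem and Fermat quotients. Both Lucas theorems are quoted from the literature.

Here we prove the whole classification (Theorem~\ref{thm:main}) from the $q$-Pascal rule. For $\kappa\in\kk$, let $A_\kappa$ be the $\kk$-span of the columns of the $q$-Pascal triangle at $q:=\kappa$. There are three steps:
\begin{itemize}
\item because the triangle has ones on its diagonal, specializing $\R_q^+$ at $\kappa$ gives exactly $A_\kappa$, with termwise multiplication (Proposition~\ref{prop:seq});
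\item if $\kappa$ has order $d$, then cutting a sequence into $d$ subsequences gives $A_\kappa\simeq A_1^d$ (Proposition~\ref{prop:split});
\item in characteristic $p$ the same proposition gives $A_1\simeq A_1^p$, and iterating it reads off the digits of a $p$-adic integer (Corollary~\ref{cor:classical}).
\end{itemize}
Passing to a subsequence visibly respects products. So we need no structure constants, Frobenius maps or Fermat quotients, and only have to check that bases go to bases. The two Lucas theorems are proved together in a few lines (Lemma~\ref{lem:lucas}). No cited result is used in any proof. Section~\ref{sec:future} explains how the Frobenius maps look from this point of view.

\medskip
\noindent{\bf Acknowledgments}: Theorem~\ref{thm:main} and the facts in Section~\ref{sec:basis} come from~\cite{HH17}, and the cases where $q$ is not sent to a root of unity are finished essentially as they are there. The closest precursor of our splitting is the factorization of basis elements in Case~2(b) of their proof. In characteristic zero, a parallel decomposition is known for the Cartan part of Lusztig's quantum group; see~\cite{Len17} and~\cite[Theorem~3.10]{AAV20}. Treating integer-valued polynomials as functions is a standard way to study their prime ideals~\cite{CC97,Fri16}, and their reductions modulo $p$ are known to be the sequences of $p$-power period (see, e.g.,~\cite{Hua09}). The products of difference operators in Section~\ref{sec:split} are classical and underlie Conrad's $q$-Mahler expansions~\cite{Con00}. Our proof of Lemma~\ref{lem:lucas} is an operator version of the familiar generating function argument (cf.~\cite{Fin47}).

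\section{The $q$-binomial basis}\label{sec:basis}

For $m\in\N$ the \emph{$q$-binomial coefficient polynomial} is
\[
B_m(x)=\qbinom{x}{m}:=\prod_{i=0}^{m-1}\frac{x-[i]_q}{q^i\,[i+1]_q},
\]
and we set $B_m:=0$ for $m<0$. Since $[n]_q-[i]_q=q^i[n-i]_q$, the value $B_m([n]_q)$ for $m\in\N$ is the Gaussian coefficient $\qbinom{n}{m}_q=\prod_{i=0}^{m-1}[n-i]_q/[i+1]_q$. In particular,
\begin{equation}\label{eq:tri}
\qbinom{n}{m}_q=0\quad\text{for }0\le n<m,\qquad \qbinom{m}{m}_q=1.
\end{equation}
For $m\geq1$, the identity $qx+1-[i]_q=q(x-[i-1]_q)$ gives
\[
B_m(qx+1)=\frac{qx+1}{[m]_q}B_{m-1}(x),\qquad
q^mB_m(x)=\frac{qx+1-[m]_q}{[m]_q}B_{m-1}(x).
\]
Subtracting and setting $x:=[n]_q$ yields the $q$-Pascal rule, which also holds trivially for $m=0$:
\begin{equation}\label{eq:pascal}
\qbinom{n+1}{m}_q=q^m\qbinom{n}{m}_q+\qbinom{n}{m-1}_q\qquad(n\in\Z,\ m\in\N).
\end{equation}

\begin{proposition}[{\cite[Propositions~1.2 and~4.3]{HH17}}]\label{prop:basis}
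The $B_m$, $m\in\N$, form a basis of $\R_q^+$ over $\Z[q]$ and of $\R_q$ over $\Z[q,q^{-1}]$.
\end{proposition}

\begin{proof}
The row $n=0$ of Gaussian coefficients is $1,0,0,\ldots$. By~\eqref{eq:pascal}, all rows with $n\geq0$ have entries in $\Z[q]$. Solving~\eqref{eq:pascal} for $\qbinom{n}{m}_q$, and inducting downward on $n$ and within each row upward on $m$, shows that the rows with $n<0$ have entries in $\Z[q,q^{-1}]$. So $B_m$ belongs to both rings.

Since $\deg B_m=m$, each $P\in\Q(q)[x]$ is uniquely $\sum_m a_mB_m$ with $a_m\in\Q(q)$. By~\eqref{eq:tri},
\[
a_n=P([n]_q)-\sum_{m<n}a_m\qbinom{n}{m}_q.
\]
By induction all $a_n$ lie in $\Z[q]$ if $P\in\R_q^+$, and in $\Z[q,q^{-1}]$ if $P\in\R_q$.
\end{proof}

\section{An algebra of sequences}\label{sec:seq}

Let $\kk^\N$ be the algebra of sequences $f\colon\N\to\kk$ under termwise operations. Given $\kappa\in\kk$, define sequences
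\[
b_m(n):=\qbinom{n}{m}_{q:=\kappa},\qquad c_m(n):=\binom{n}{m}\in\kk,
\]
where the first expression is the value at $\kappa$ of the polynomial $\qbinom{n}{m}_q\in\Z[q]$. Let $A_\kappa\subseteq\kk^\N$ be the span of the $b_m$, $m\in\N$. By~\eqref{eq:tri} they are linearly independent, so they form a basis of $A_\kappa$. In particular, the $c_m$ form a basis of $A_1$.

\begin{proposition}\label{prop:seq}
The space $A_\kappa$ is a subalgebra of $\kk^\N$. The rule $\varphi(B_m)=\chi(b_m)$ is a bijection between homomorphisms $\varphi\colon\R_q^+\to\kk$ with $\varphi(q)=\kappa$ and characters $\chi$ of $A_\kappa$. If $\kappa\neq0$, the same holds for $\R_q$.
\end{proposition}

\begin{proof}
Make $\kk$ a $\Z[q]$-algebra by $q\mapsto\kappa$. The homomorphisms in question are the same as characters of $\kk\otimes_{\Z[q]}\R_q^+$. Evaluation defines a $\kk$-algebra map
\[
\kk\otimes_{\Z[q]}\R_q^+\to\kk^\N,\qquad
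1\otimes P\mapsto\bigl(P([n]_q)|_{q:=\kappa}\bigr)_{n\in\N}.
\]
It takes the basis $1\otimes B_m$ to the basis $b_m$ of $A_\kappa$, so it is an isomorphism onto $A_\kappa$. For $\R_q$, replace $\Z[q]$ by $\Z[q,q^{-1}]$.
\end{proof}

When no denominator vanishes, $A_\kappa$ is just a polynomial ring.

\begin{lemma}\label{lem:generic}
Suppose that $\kappa\neq0$ and that no $[i]_q$ with $i\geq1$ vanishes at $\kappa$, so that $B_m$ specializes to a polynomial $B_m^\kappa\in\kk[x]$. Then the characters of $A_\kappa$ are the maps $b_m\mapsto B_m^\kappa(t)$, one for each $t\in\kk$.
\end{lemma}

\begin{proof}
The $B_m^\kappa$ form a basis of $\kk[x]$, as $\deg B_m^\kappa=m$. The algebra map $\kk[x]\to\kk^\N$ sending $x$ to $([n]_q|_{q:=\kappa})_{n\in\N}$ takes $B_m^\kappa$ to $b_m$. Hence it is an isomorphism onto $A_\kappa$, and the characters of $\kk[x]$ are the evaluations.
\end{proof}

\section{Lucas' theorem and a splitting map}\label{sec:split}

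Call a pair $(\kappa,d)$ \emph{admissible} in either of the following situations:
\begin{itemize}
\item $\kappa$ is a primitive $d$th root of unity, where $d\geq1$;
\item $\kappa=1$ and $d=p=\operatorname{char}(\kk)>0$.
\end{itemize}
In both, $\kappa\neq0$ and for every $m\in\Z$ we have
\begin{equation}\label{eq:factor}
(T-\kappa^{m-d+1})\cdots(T-\kappa^{m-1})(T-\kappa^m)=T^d-1\quad\text{in }\kk[T].
\end{equation}
Indeed, in the first situation these powers of $\kappa$ are the $d$ distinct roots of $T^d-1$, and in the second the identity reads $(T-1)^p=T^p-1$. The next lemma is the $q$-Lucas theorem in the first situation and Lucas' theorem in the second.

\begin{lemma}[Lucas 1878~\cite{Luc78}; Olive 1965~\cite{Oli65}; D\'esarm\'enien 1982~\cite{Des82}]\label{lem:lucas}
Let $(\kappa,d)$ be admissible. For $m',n'\in\N$ and $m_0,n_0\in[0,d-1]$,
\[
b_{dm'+m_0}(dn'+n_0)=c_{m'}(n')\,b_{m_0}(n_0).
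\]
\end{lemma}

\begin{proof}
Let $S$ be the shift operator $(Sf)(n):=f(n+1)$. By~\eqref{eq:pascal} we have $(S-\kappa^m)b_m=b_{m-1}$. This holds for all $m\in\Z$, since $b_m=0$ for $m<0$. Applying it $d$ times and using~\eqref{eq:factor}, we get
\[
(S^d-1)\,b_m=b_{m-d}.
\]
So the array $u(n',m'):=b_{dm'+m_0}(dn'+n_0)$ obeys the ordinary Pascal rule $u(n'+1,m')=u(n',m')+u(n',m'-1)$, with $u(n',-1)=0$. By~\eqref{eq:tri}, $u(0,m')=0$ for $m'>0$. Therefore $u(n',m')=\binom{n'}{m'}u(0,0)$.
\end{proof}

Now deal out the terms of a sequence into $d$ piles:
\[
D\colon\kk^\N\to(\kk^\N)^d,\qquad Df:=(f_0,\ldots,f_{d-1}),\quad f_r(n):=f(dn+r).
\]
This only relabels the terms, so it is an isomorphism of algebras. For example, with $\kk=\Q$, $\kappa=-1$ and $d=2$:
\begin{align*}
b_0&=(1,1,1,1,1,1,\ldots)\mapsto(c_0,c_0), & b_1&=(0,1,0,1,0,1,\ldots)\mapsto(0,c_0),\\
b_2&=(0,0,1,1,2,2,\ldots)\mapsto(c_1,c_1), & b_3&=(0,0,0,1,0,2,\ldots)\mapsto(0,c_1).
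\end{align*}

\begin{proposition}\label{prop:split}
Let $(\kappa,d)$ be admissible. Then $D$ restricts to an isomorphism $A_\kappa\simeq A_1^d$. Consequently the characters of $A_\kappa$ are the maps
\begin{equation}\label{eq:peel}
b_{dm'+m_0}\mapsto\psi(c_{m'})\,b_{m_0}(n_0)\qquad(m'\in\N,\ m_0\in[0,d-1]),
\end{equation}
one for each choice of $n_0\in[0,d-1]$ and of a character $\psi$ of $A_1$.
\end{proposition}

\begin{proof}
Identify $(\kk^\N)^d$ with $\kk^\N\otimes_\kk\kk^d$. Lemma~\ref{lem:lucas} says that
\[
Db_{dm'+m_0}=c_{m'}\otimes v_{m_0},\qquad\text{where } v_j:=(b_j(0),\ldots,b_j(d-1)).
\]
By~\eqref{eq:tri}, $v_0,\ldots,v_{d-1}$ is a basis of $\kk^d$. So $D$ takes a basis of $A_\kappa$ to a basis of $A_1\otimes_\kk\kk^d=A_1^d$.

The $d$ coordinate idempotents of $A_1^d$ are orthogonal and sum to $1$, so a character sends one of them to $1$ and the rest to $0$. Thus the characters of $A_1^d$ are the maps $(f_0,\ldots,f_{d-1})\mapsto\psi(f_{n_0})$, with $n_0$ and $\psi$ unique. Composing with $D$ gives~\eqref{eq:peel}.
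\end{proof}

It remains to find the characters of $A_1$. Put $\Lambda:=\kk$ if $\operatorname{char}(\kk)=0$, and $\Lambda:=\Z_p$ if $\operatorname{char}(\kk)=p$. For $s\in\Lambda$ and $m\in\N$ define $\binom{s}{m}\in\kk$ by
\[
\binom{s}{m}:=\begin{cases}
s(s-1)\cdots(s-m+1)/m!&\text{if }\operatorname{char}(\kk)=0,\\[2pt]
\prod_{i\geq0}\binom{s_i}{m_i}&\text{if }\operatorname{char}(\kk)=p,
\end{cases}
\]
where $s_i,m_i\in[0,p-1]$ are the base $p$ digits of $s$ and $m$.

\begin{corollary}[cf.~\cite{Bri76,Har15}]\label{cor:classical}
The characters of $A_1$ are the maps $c_m\mapsto\binom{s}{m}$, one for each $s\in\Lambda$.
\end{corollary}

\begin{proof}
In characteristic zero this is Lemma~\ref{lem:generic} with $\kappa=1$. In characteristic $p$, let $\psi_0$ be a character of $A_1$. Applying Proposition~\ref{prop:split} repeatedly to the pair $(1,p)$ gives digits $s_0,s_1,\ldots$ and characters $\psi_1,\psi_2,\ldots$ of $A_1$ with
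\[
\psi_0(c_m)=\binom{s_0}{m_0}\psi_1(c_{\lfloor m/p\rfloor})
=\binom{s_0}{m_0}\binom{s_1}{m_1}\psi_2(c_{\lfloor m/p^2\rfloor})=\cdots
\]
for all $m\in\N$. The last factor is eventually $\psi_r(c_0)=1$. So $\psi_0(c_m)=\binom{s}{m}$ with $s:=\sum_i s_ip^i$.

Conversely, let $s\in\Z_p$, let $\psi$ be the linear map $c_m\mapsto\binom{s}{m}$, and put $s^{(r)}:=\sum_{i<r}s_ip^i\in\N$. If $p^r>m$, then $r$ applications of Lemma~\ref{lem:lucas} give $c_m(s^{(r)})=\binom{s}{m}$. Hence each $f\in A_1$ satisfies $\psi(f)=f(s^{(r)})$ for all large $r$. Taking $r$ large enough for $f$, $g$ and $fg$ gives $\psi(fg)=\psi(f)\psi(g)$, and clearly $\psi(1)=1$. Finally, $\psi$ determines $s$ because $\psi(c_{p^i})=s_i$ in $\kk$.
\end{proof}

\section{Classification of homomorphisms}\label{sec:main}

By Proposition~\ref{prop:basis}, to specify a homomorphism out of $\R_q^+$ or $\R_q$ it is enough to give the images of $q$ and of the $B_m$.

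\begin{theorem}[{Harman--Hopkins~\cite[Theorem~8.1]{HH17}}]\label{thm:main}
For any field $\kk$, each entry of the following list defines a ring homomorphism $\varphi\colon\R_q^+\to\kk$, and every such homomorphism appears exactly once.
\begin{enumerate}
\item {\bf $\boldsymbol{\varphi(q)=0}$.} For $k\in\N\cup\{\infty\}$,
\[
\varphi(B_m)=1\ \text{ if }m\le k,\qquad \varphi(B_m)=0\ \text{ if }m>k.
\]
\item {\bf $\boldsymbol{\varphi(q)=\omega}$, a primitive $\boldsymbol d$th root of unity, $\boldsymbol{d\geq1}$.} For $n_0\in[0,d-1]$ and $t\in\Lambda$,
\[
\varphi(B_{dm'+m_0})=\binom{(t-n_0)/d}{m'}\qbinom{n_0}{m_0}_{q:=\omega}\qquad(m'\in\N,\ m_0\in[0,d-1]).
\]
\item {\bf $\boldsymbol{\varphi(q)=\kappa}$, neither zero nor a root of unity.} For $t\in\kk$,
\[
\varphi(B_m)=B_m^\kappa(t).
\]
\end{enumerate}
The homomorphisms $\R_q\to\kk$ are listed in the same way by items 2 and 3.
\end{theorem}

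\begin{proof}
By Proposition~\ref{prop:seq} we must list the characters $\chi$ of $A_\kappa$ for each $\kappa\in\kk$. For $\R_q$ we omit $\kappa=0$, since $q$ is a unit there.

{\bf Case 1.} At $\kappa=0$ we have $b_0=1$, and for $m\geq1$ equations~\eqref{eq:tri} and~\eqref{eq:pascal} give $b_m(0)=0$ and $b_m(n+1)=b_{m-1}(n)$. So $b_m$ is the indicator sequence of $\{n\colon n\geq m\}$, and $b_ib_j=b_j$ for $i\le j$. A linear map $\chi$ is therefore a character if and only if $\chi(b_0)=1$ and $\chi(b_i)\chi(b_j)=\chi(b_j)$ for all $i\le j$. This says that $\chi(b_0),\chi(b_1),\ldots$ is a nonempty, possibly infinite, run of ones followed by zeros.

{\bf Case 2.} Apply Proposition~\ref{prop:split} to $(\omega,d)$ and substitute Corollary~\ref{cor:classical} into~\eqref{eq:peel}. The characters of $A_\omega$ are the maps
\[
b_{dm'+m_0}\mapsto\binom{s}{m'}b_{m_0}(n_0),
\]
one for each $(n_0,s)\in[0,d-1]\times\Lambda$. A field of characteristic $p$ has no element of multiplicative order $p$, so $d$ is a unit of $\Lambda$ in every characteristic. We may thus use $t:=ds+n_0$ as the parameter in place of $s$.

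{\bf Case 3.} This is Lemma~\ref{lem:generic}.
\end{proof}

\section{Remarks and future directions}\label{sec:future}

\subsection{The Frobenius maps}

Let $(\kappa,d)$ be admissible. By Lemma~\ref{lem:lucas}, repeating each term of a sequence $d$ times sends $c_m$ to $b_{dm}$. Keeping only the terms with index divisible by $d$ sends $b_m$ to $c_{m/d}$ if $d\mid m$, and to $0$ otherwise. Both operations plainly respect products, and the second undoes the first. After extending scalars to $\kk$, they are the classical and quantum Frobenius maps of~\cite[Section~7]{HH17} and their one-sided inverses.

\subsection{Other target rings}

The proof of Proposition~\ref{prop:seq} works with any commutative ring in place of $\kk$. The factorization~\eqref{eq:factor} is more fragile: over $\Z/p^2\Z$, for instance, $(T-1)^p\neq T^p-1$. Is there an equally direct description of the characters of $A_\kappa$ over an Artinian local ring, when $\kappa$ is only assumed to become a root of unity in the residue field?

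\end{document}
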